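\documentclass{amsart}
\usepackage{amssymb}

\title[Quasiharmonic polynomials by interpolation]{Quasiharmonic polynomials
for Coxeter groups and interpolation on an orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\QH}{\mathcal{QH}}
\newcommand{\OO}{\mathcal O}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Berenstein and Burman that, for a
regular parameter, the quasiharmonic polynomials of a Coxeter group are
spanned by the harmonic Dunkl derivatives of the quasiharmonic invariants.
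The tool is interpolation by harmonic polynomials on a single orbit. The
same argument constructs the invariants and proves their uniqueness.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

In this paper we reprove, by linear algebra on a finite set, the main
structure theorem on quasiharmonic polynomials. Let $W$ be an irreducible
finite Coxeter group with reflection representation $V$ and Coxeter number
$h$. An element of $S(V)$ is quasiharmonic if it is killed by the
$W$-invariant Dunkl operators of all positive degrees less than $h$.
A.\,Berenstein and Yu.\,Burman \cite{BB1} introduced these elements in order
to deform finite-dimensional modules over rational Cherednik algebras. They
showed that for a regular parameter $c$ there is one quasiharmonic invariant
$e^{(c)}_{kh}$ in each degree $kh$, and that these invariants generate all
the quasiharmonics \cite[Corollary 1.12 and Theorem 1.13]{BB1}.

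The proof in \cite{BB1}, whose idea is credited there to P.\,Etingof, is the
only one we know. The sequel \cite{BB2} revisits the invariants, but the
generation theorem is not among its main results. That proof first obtains
the invariants from a Koszul resolution and the resulting graded characters.
It then shows that the ideal of invariants of degree less than $h$ is
radical, using the Hilbert series, transversality and an argument with
nilpotents. Next it computes the annihilator of a sum of exponentials over
an orbit, in a completion of $S(V)$. Finally it passes from $c=0$ to regular
$c$ by the intertwining operator of \cite{DJO}, and from arbitrary
derivatives to harmonic ones.

From that argument we keep only the idea of summing over the orbit $\OO$ of
a Coxeter eigenvector. The steps just listed are replaced by one fact:
\emph{every function on $\OO$ is the restriction of exactly one harmonic
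polynomial}. The uniqueness in this statement shows that a homogeneous
quasiharmonic, viewed as a linear functional, is a weighted sum of
evaluations at the points of $\OO$. The existence turns the weights into a
harmonic polynomial, and this is already the theorem. All regular $c$ are
treated at once, and no result of \cite{BB1} is used.

The ingredients are old; our contribution is the shorter route. The
interpolation fact belongs to the method of orbit harmonics, which goes back
to B.\,Kostant \cite{Kos}; see \cite[Section 3]{OR} for its application to
orbits of regular eigenvectors. Writing a functional as a weighted sum of
evaluations is the mechanism of the apolarity lemma \cite{IK}. Z.\,Teitler
and A.\,Woo \cite{TW} used the orbit $\OO$ to write one particular harmonic
polynomial, the fundamental skew invariant, as a sum of powers.

Section \ref{Sec:Gen} contains the definitions (Section \ref{SSec:Defs}) and
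the theorem with its proof (Section \ref{SSec:Main}). Section
\ref{Sec:Compl}, which that proof does not need, treats the other general
theorem of \cite{BB1}, on canonical elementary invariants, and discusses
complex reflection groups. Section \ref{Sec:App} is an appendix recalling
the construction of the Coxeter eigenvector. Statement numbers in \cite{BB1}
refer to its arXiv version.

\section{Quasiharmonic elements: generation by invariants}\label{Sec:Gen}

\subsection{Definitions and notation}\label{SSec:Defs}

Let $W$ be a finite group generated by reflections and acting irreducibly on
a Euclidean space $V_\RR$ of dimension $\ell$. Put $V=\CC\otimes V_\RR$. We
write $P=S(V^*)$ for the algebra of polynomial functions on $V$, and $P_n$
for its component of degree $n$.

Let $c$ be a conjugation-invariant complex function on the set of
reflections, and let $\alpha_s\in V$ be a root of the reflection $s$. The
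\emph{Dunkl operators}
\[
\nabla_y x=\partial_y x-\sum_s c(s)\langle y,\alpha_s\rangle
\frac{x-s(x)}{\alpha_s},\qquad y\in V^*,\ x\in S(V),
\]
lower the degree by one, commute \cite{Dunkl}, and satisfy
$w\nabla_yw^{-1}=\nabla_{w(y)}$. So $y\mapsto\nabla_y$ extends to a
$W$-equivariant algebra homomorphism $p\mapsto\nabla_p$ defined on $P$. For
$f\in P_n$ and $x\in S^n(V)$ the element $\nabla_fx$ is a number. The
function $c$ is \emph{regular} if no nonzero homogeneous element of positive
degree is killed by all the $\nabla_y$.

Let $\HH^*=\bigoplus_d\HH^*_d\subset P$ be the space of ordinary harmonic
polynomials, that is, those killed by all $W$-invariant differential
operators with constant coefficients and no constant term. It is $W$-stable
and contains the constants. We use three classical facts.

\begin{enumerate}
\item[(A)] The algebra $P^W$ is freely generated by homogeneous elements
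$e_{d_1},\dots,e_{d_\ell}$ of degrees $d_1\le\dots\le d_\ell$. Moreover,
$P=P^W\cdot\HH^*$ and $\dim\HH^*=|W|$ (\cite{Chev}, \cite{St2}).

\item[(B)] The largest degree $d_\ell$ occurs only once, and it equals the
order $h$ of a Coxeter element (\cite[Sections 3.16--3.19]{Hum}).

\item[(C)] A Coxeter element has an eigenvector $v\in V$ whose eigenvalue
$\zeta$ is a primitive $h$-th root of unity and whose stabilizer in $W$ is
trivial (\cite{St1}).
\end{enumerate}

Facts (A) and (B) are the setting in which the theorem is formulated in
\cite{BB1}. Fact (C) is also needed there: it supplies the count of $|W|$
solutions used without proof in \cite[Lemma 1.14]{BB1}. We prove it in
Section \ref{Sec:App}.

\begin{definition}
Let $I\subset P$ be the ideal generated by $e_{d_1},\dots,e_{d_{\ell-1}}$,
or equivalently by the homogeneous invariants of positive degree less than
$h$. An element $x\in S(V)$ is \emph{quasiharmonic} if $\nabla_gx=0$ for all
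$g\in I$.
\end{definition}

The quasiharmonic elements form a graded subspace $\QH^{(c)}\subset S(V)$,
stable under $W$ and under all the $\nabla_p$.

\subsection{The generation theorem}\label{SSec:Main}

\begin{theorem}[\cite{BB1}]\label{Th:Main}
Let $c$ be regular.
\begin{enumerate}
\item\label{It:Inv} The space of quasiharmonic invariants of degree $n$ is
zero unless $h$ divides $n$. For $n=kh$ it is a line, spanned by an element
$e^{(c)}_{kh}$.

\item\label{It:Gen} One has
\[
\QH^{(c)}=\operatorname{span}\{\nabla_p\,e^{(c)}_{kh}\mid p\in\HH^*,\
k=0,1,2,\dots\}.
\]
In particular, the $e^{(c)}_{kh}$ generate $\QH^{(c)}$ as a module over
$\CC W\ltimes S(V^*)$.
\end{enumerate}
\end{theorem}

Take $v$ as in (C) and put $\OO=Wv$. This set has $|W|$ points, and
$\zeta\OO=\OO$. A homogeneous invariant $f$ of degree $d$ is constant on
$\OO$ and satisfies $f(v)=f(\zeta v)=\zeta^df(v)$, so $I$ vanishes on $\OO$.
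Invariants of a finite group separate its orbits, and $v\ne0$, so $e_h$
cannot vanish on $\OO$ as well. After rescaling $e_h$ we have
\begin{equation}\label{Eq:Orbit}
I|_\OO=0,\qquad e_h|_\OO=1.
\end{equation}
Two short lemmas precede the proof.

\begin{lemma}\label{Lm:Interp}
Every function on $\OO$ is the restriction of a unique $p\in\HH^*$.
\end{lemma}

\begin{proof}
Every function on a finite set is the restriction of a polynomial. Since
$P=P^W\cdot\HH^*$ and invariants are constant on $\OO$, the restriction map
$\HH^*\to\CC^\OO$ is onto. Both spaces have dimension $|W|$.
\end{proof}

\begin{lemma}\label{Lm:Dual}
For regular $c$, every linear functional on $P_n$ has the form
$f\mapsto\nabla_fx$ for a unique $x\in S^n(V)$.
\end{lemma}

\begin{proof}
If $x\in S^n(V)$ is nonzero, then by regularity we can apply $n$ Dunkl
operators to it in succession without reaching zero. So the map
$S^n(V)\to(P_n)^*$ is injective, and the dimensions are equal.
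\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:Main}]
By Lemma \ref{Lm:Dual} there is a unique $E_m\in S^m(V)$ such that
\begin{equation}\label{Eq:DefE}
\nabla_fE_m=\sum_{u\in\OO}f(u)\qquad\text{for all }f\in P_m.
\end{equation}
The right-hand side is a $W$-invariant functional, so $E_m$ is invariant.
For homogeneous $g\in I$ and any $f$ of degree $m-\deg g$ we have
$\nabla_f\nabla_gE_m=0$ by \eqref{Eq:Orbit}, so $E_m$ is quasiharmonic by
Lemma \ref{Lm:Dual}. The substitution $u\mapsto\zeta u$ shows that $E_m=0$
unless $h$ divides $m$, and $f=e_h^k$ shows that $E_{kh}\ne0$. Put
$e^{(c)}_{kh}=E_{kh}$. All the $\nabla_p\,e^{(c)}_{kh}$ lie in $\QH^{(c)}$.

Now let $x\in S^n(V)$ be quasiharmonic, and suppose that $f\in P_n$ vanishes
on $\OO$. By (A) we can write
\[
f=g+\sum_j e_h^j\,p_j,\qquad g\in I,\quad p_j\in\HH^*_{n-jh}.
\]
By \eqref{Eq:Orbit} the harmonic polynomial $\sum_jp_j$ vanishes on $\OO$,
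so it is zero by Lemma \ref{Lm:Interp}. The $p_j$ have different degrees, so
each of them is zero. Hence $f\in I$ and $\nabla_fx=0$.

Thus the linear functional $f\mapsto\nabla_fx$ on $P_n$ depends only on
$f|_\OO$. It is therefore equal to $f\mapsto\sum_{u\in\OO}f(u)q(u)$ for some
function $q$ on $\OO$. By Lemma \ref{Lm:Interp} we may take $q=\sum_dq_d$
with $q_d\in\HH^*_d$. Then \eqref{Eq:DefE} gives
\[
\nabla_fx=\sum_d\sum_{u\in\OO}f(u)q_d(u)
=\nabla_f\sum_d\nabla_{q_d}E_{n+d}\qquad\text{for all }f\in P_n,
\]
and by Lemma \ref{Lm:Dual}
\begin{equation}\label{Eq:Formula}
x=\sum_d\nabla_{q_d}E_{n+d}.
\end{equation}
This proves assertion \eqref{It:Gen}.

If $x$ is invariant, average \eqref{Eq:Formula} over $W$. This replaces $q$
by an invariant harmonic polynomial, which is a constant by Lemma
\ref{Lm:Interp}. So $x\in\CC E_n$, which proves assertion \eqref{It:Inv}.
\end{proof}

\begin{remark}
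In \cite{BB1} the right-hand side of assertion \eqref{It:Gen} is printed as
a set, and it has to be read as a span. Indeed, averaging shows that an
invariant of the form $\nabla_p\,e^{(c)}_{kh}$ with $p\in\HH^*$ is
homogeneous, so $1+e^{(c)}_h$ is not of this form. If all $p\in P$ are
allowed, a single term does suffice, because $\nabla_{e_h}E_{m+h}=E_m$ by
\eqref{Eq:Orbit} and \eqref{Eq:DefE}.
\end{remark}

\begin{example}
For $c=0$, equation \eqref{Eq:DefE} gives
$E_m=\frac1{m!}\sum_{u\in\OO}u^m$. For $W=S_4$ one can take $v=(1,i,-1,-i)$.
Modulo $x_1+\dots+x_4$ one finds
\[
\sum_{w\in S_4}\bigl(x_{w(1)}+ix_{w(2)}-x_{w(3)}-ix_{w(4)}\bigr)^4
=64\,(\sigma_2^2-20\sigma_4),
\]
where $\sigma_k$ is the $k$-th elementary symmetric polynomial. Up to a
scalar this is the invariant $e_4^{(0)}$ computed in
\cite[Section 1.5]{BB1}.
\end{example}

\section{Quasiharmonic elements: complements}\label{Sec:Compl}

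\subsection{Elementary invariants}

Let $K_d\subset S^d(V)^W$ consist of the invariants killed by $\nabla_p$ for
all homogeneous $p\in P^W$ with $0<\deg p<d$. The canonical elementary
invariants $e^{(c)}_{d_i}$ of \cite{BB1} form bases of the spaces $K_{d_i}$
for generic $c$. So the following statement contains
\cite[Theorem 1.21]{BB1}, including the case of a repeated degree. Its proof
is the orthogonality argument of \cite{BB2}, reduced to the non-vanishing of
determinants at $c=0$.

\begin{theorem}
There is a polynomial $\Delta(c)$ with $\Delta(0)\ne0$ such that, whenever
$\Delta(c)\neq0$, arbitrary bases of $K_1,\dots,K_h$ together form a system
of free generators of $S(V)^W$.
\end{theorem}

\begin{proof}
Let $D_d\subset P_d^W$ and $D'_d\subset S^d(V)^W$ be spanned by the products
of two homogeneous invariants of positive degree. Let $\Delta(c)$ be the
product, over $1\le d\le h$, of the determinants of the pairing
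$(f,x)\mapsto\nabla_fx$ on $P_d\times S^d(V)$ and on $D_d\times D'_d$.
Identify $V^*$ with $V$ by the scalar product. Then $D_d=D'_d$, this space
is spanned by real polynomials, and for $c=0$ the pairing is positive
definite on real polynomials. Hence $\Delta(0)\ne0$.

Let $\Delta(c)\ne0$ and $1\le d\le h$. We claim that $K_d$ is the kernel of
the map $S^d(V)^W\to D_d^*$ given by the pairing. It is clearly contained in
this kernel. Conversely, let $x$ lie in the kernel, and let $p$ be a
homogeneous invariant with $0<\deg p<d$. The invariant $\nabla_px$ pairs to
zero with every invariant of its degree. By averaging, it pairs to zero with
every polynomial of that degree, so it vanishes. This proves the claim.

The same map is bijective on $D'_d$, so $S^d(V)^W=K_d\oplus D'_d$. By (A),
$\dim K_d$ is then the number of $i$ with $d_i=d$, and induction on the
degree shows that $K_1,\dots,K_h$ generate $S(V)^W$. The $\ell$ generators
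so obtained are algebraically independent, since $S(V)^W$ has transcendence
degree $\ell$.
\end{proof}

\subsection{Complex reflection groups}

It is suggested in \cite[Remark 1.7]{BB1} that the theory extends to complex
reflection groups with $d_{\ell-1}<d_\ell$. Put $h=d_\ell$ and use the Dunkl
operators of \cite{DO}. The proof of Theorem \ref{Th:Main} then applies
without change, provided that some element of $W$ has an eigenvector as in
(C). This says that $h$ is a regular number in the sense of \cite{Spr}. The
proviso cannot be dropped.

\begin{example}
Let $W=G(4,2,3)$ and $c=0$. Let $x_1,x_2,x_3$ be the standard basis of $V$,
and $y_1,y_2,y_3$ the dual basis. The basic invariants are $\sum_iy_i^4$,
$(y_1y_2y_3)^2$ and $\sum_{i<j}y_i^4y_j^4$, so $h=8$. A quasiharmonic
invariant is even in each $x_i$ and is killed by
$\partial_1^2\partial_2^2\partial_3^2$. Hence none of its monomials is
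divisible by $x_1x_2x_3$. This property is preserved by differentiation and
by $W$. So the quasiharmonic element $x_1x_2x_3$ is not in the module
generated by the quasiharmonic invariants.
\end{example}

\section{Appendix: the Coxeter eigenvector}\label{Sec:App}

We recall R.\,Steinberg's proof of (C), following \cite{St1} and
\cite[Section 3.17]{Hum}. For $\ell=1$ any $v\ne0$ will do, so let
$\ell\ge2$.

Let $\alpha_1,\dots,\alpha_\ell$ be simple roots of unit length. The Coxeter
graph is a tree, so the indices split into two nonempty sets $J_+$ and
$J_-$, each labelling mutually orthogonal roots. Let $\tau_\pm$ be the
product of the simple reflections labelled by $J_\pm$. Then
$\gamma=\tau_+\tau_-$ is a Coxeter element, of order $h$.

The matrix $\bigl(\delta_{ij}-(\alpha_i,\alpha_j)\bigr)$ is nonnegative and
irreducible. By the Perron--Frobenius theorem it has an eigenvector $(m_i)$
with positive entries. Its eigenvalue $a$ is less than $1$, because the Gram
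matrix is positive definite. Put $\beta_\pm=\sum_{i\in J_\pm}m_i\alpha_i$.
For $i\in J_\pm$ we have $(\alpha_i,\beta_\pm)=m_i$ and
$(\alpha_i,\beta_\mp)=-am_i$, whence
\[
\tau_\pm\beta_\pm=-\beta_\pm,\qquad
\tau_\pm\beta_\mp=\beta_\mp+2a\beta_\pm.
\]
So $\tau_+$ and $\tau_-$ act as reflections on the real plane $\Pi$ spanned
by $\beta_+$ and $\beta_-$, and $\gamma$ acts on $\Pi$ as a rotation.

Since $(\alpha_i,\beta_++\beta_-)=(1-a)m_i>0$ for all $i$, the plane $\Pi$
meets the open fundamental chamber. Therefore only the identity of $W$ fixes
$\Pi$ pointwise \cite[Section 1.12]{Hum}. In particular, the rotation
$\gamma|_\Pi$ has order $h$. Take an orthonormal basis $v_1,v_2$ of $\Pi$
and put $v=v_1+\sqrt{-1}\,v_2$. This is an eigenvector of $\gamma$ whose
eigenvalue is a primitive $h$-th root of unity. An element of $W$ fixing $v$
fixes both $v_1$ and $v_2$, so it is the identity.

\begin{thebibliography}{99}

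\bibitem{BB1} A.~Berenstein, Yu.~Burman, Quasiharmonic polynomials for
Coxeter groups and representations of Cherednik algebras, {\em Trans.\
Amer.\ Math.\ Soc.} {\bf 362} (2010), pp.~229--260; arXiv:math/0505173.

\bibitem{BB2} A.~Berenstein, Yu.~Burman, Dunkl operators and canonical
invariants of reflection groups, {\em SIGMA} {\bf 5} (2009), 057, 18 pages.

\bibitem{Chev} C.~Chevalley, Invariants of finite groups generated by
reflections, {\em Amer.\ J.\ Math.} {\bf 77} (1955), pp.~778--782.

\bibitem{Dunkl} C.~Dunkl, Differential-difference operators associated to
reflection groups, {\em Trans.\ Amer.\ Math.\ Soc.} {\bf 311} (1989),
pp.~167--183.

\bibitem{DJO} C.~Dunkl, M.~de Jeu, E.~Opdam, Singular polynomials for finite
reflection groups, {\em Trans.\ Amer.\ Math.\ Soc.} {\bf 346} (1994),
pp.~237--256.

\bibitem{DO} C.~Dunkl, E.~Opdam, Dunkl operators for complex reflection
groups, {\em Proc.\ London Math.\ Soc.} (3) {\bf 86} (2003), pp.~70--108.

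\bibitem{Hum} J.~Humphreys, {\em Reflection groups and Coxeter groups},
Cambridge University Press, Cambridge, 1990.

\bibitem{IK} A.~Iarrobino, V.~Kanev, {\em Power sums, Gorenstein algebras,
and determinantal loci}, Lecture Notes in Mathematics, 1721, Springer,
Berlin, 1999.

\bibitem{Kos} B.~Kostant, Lie group representations on polynomial rings,
{\em Amer.\ J.\ Math.} {\bf 85} (1963), pp.~327--404.

\bibitem{OR} J.~Oh, B.~Rhoades, Cyclic sieving and orbit harmonics,
arXiv:2010.08074.

\bibitem{Spr} T.~A.~Springer, Regular elements of finite reflection groups,
{\em Invent.\ Math.} {\bf 25} (1974), pp.~159--198.

\bibitem{St1} R.~Steinberg, Finite reflection groups, {\em Trans.\ Amer.\
Math.\ Soc.} {\bf 91} (1959), pp.~493--504.

\bibitem{St2} R.~Steinberg, Differential equations invariant under finite
reflection groups, {\em Trans.\ Amer.\ Math.\ Soc.} {\bf 112} (1964),
pp.~392--400.

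\bibitem{TW} Z.~Teitler, A.~Woo, Power sum decompositions of defining
equations of reflection arrangements, arXiv:1304.7202.

\end{thebibliography}

\end{document}
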